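# Max Cut with Small-Dimensional Sum-of-Squares Solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

Chang, Ghoshal and Lee showed that a $d$-dimensional solution of the Max-Cut SDP with triangle inequalities can be rounded with ratio $\alpha_{\rm GW}+2^{-O(d)}$. We show that the degree-4 sum-of-squares relaxation allows an exponentially larger gain. If its vectors are close to a $d$-dimensional subspace, we round with ratio $\alpha_{\rm GW}+\Omega(1/d)$. If only the neighbors of each vertex are close to a $d$-dimensional subspace, we round with ratio $\alpha_{\rm GW}+\Omega(1/d^2)$. In both cases a small constant mean squared distance suffices. Under the Unique Games Conjecture, the second gain is optimal up to a polylogarithmic factor.

## 1 Introduction

In Max-Cut we are given a weighted graph $G=(V,E,w)$ and seek a bipartition of $V$ that separates as much edge weight as possible. Normalize the total weight to $1$, and write $(i,j)\sim E$ for a random edge with a random orientation. Goemans and Williamson [GW95] find unit vectors $v_i$ maximizing
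$$\mathrm{SDP}=\mathbb E_{(i,j)\sim E}\,\frac{1-\langle v_i,v_j\rangle}{2}$$
and split them with a random hyperplane. Their approximation ratio is
$$\alpha_{\rm GW}=\min_{-1\le\rho<1}\frac{\arccos(\rho)/\pi}{(1-\rho)/2}\approx0.87856,$$
and the minimum is attained only at $\rho^*\approx-0.689$. The Unique Games Conjecture (UGC) [Kho02] implies that every larger constant is NP-hard to achieve [KKMO07, MOO10]. A proof of the UGC was recently announced [Ope26].

One therefore asks which kinds of structure allow a better ratio, and by how much. For graphs of maximum degree $d$ this is now understood. Following [FKL02, HK23], Buhai et al. [BGH+26] showed that the optimal gain over $\alpha_{\rm GW}$ is $1/d$, up to logarithmic factors.

**Low-dimensional solutions.** Avidor and Zwick [AZ05] asked the same question for the dimension $d$ of the vector solution, and obtained gains for $d=2,3$; see also [OV20]. Chang, Ghoshal and Lee [CGL26] obtained a gain of $2^{-O(d)}$ for every $d$ when the vectors satisfy the triangle inequalities. They only need the neighbors of each vertex to span $d$ dimensions. Their exponential loss comes from an anti-concentration inequality, which they prove to be tight.

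**Our results.** We use the degree-4 sum-of-squares relaxation, which is solvable in polynomial time and implies the triangle inequalities. A *degree-4 solution* is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $4$ on $\{\pm1\}^V$ such that $\tilde{\mathbb E}1=1$, and $\tilde{\mathbb E}p^2\ge0$ whenever $\deg p\le2$. Its vectors are defined by $\langle v_i,v_j\rangle=\tilde{\mathbb E}x_ix_j$, and $\mathrm{SDP}$ denotes their objective value.

Let $\pi$ be the law of $i$ when $(i,j)\sim E$, and let $\pi_i$ be the law of $j$ given $i$.

- The solution has *dimension $d$ with error $\eta$* if some subspace $L$ of dimension at most $d$ satisfies $\mathbb E_{i\sim\pi}\operatorname{dist}(v_i,L)^2\le\eta$.
- It has *local dimension $d$ with error $\eta$* if there are subspaces $L_i$ of dimension at most $d$ with $\mathbb E_{(i,j)\sim E}\operatorname{dist}(v_j,L_i)^2\le\eta$.

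The two dimension conditions in [CGL26] are the case $\eta=0$.

**Theorem 1.1 (Dimension).** *There are absolute constants $c,\eta_0>0$ and a randomized polynomial-time algorithm that, given a degree-4 solution of dimension $d$ with error $\eta_0$, finds a cut of expected value at least $(\alpha_{\rm GW}+c/d)\cdot\mathrm{SDP}$.*

**Theorem 1.2 (Local dimension).** *There are absolute constants $c,\eta_0>0$ and a randomized polynomial-time algorithm that, given a degree-4 solution of local dimension $d$ with error $\eta_0$, finds a cut of expected value at least $(\alpha_{\rm GW}+c/d^2)\cdot\mathrm{SDP}$.*

Graphs of degree $d$ have local dimension $d$, so one might expect the exponent in Theorem 1.2 to improve to $1$. It does not.

**Theorem 1.3 (Optimality).** *Assume the UGC and $\mathrm P\ne\mathrm{NP}$. There is a constant $C$ such that the following holds for every large $d$ and every $\eta>0$. No polynomial-time algorithm, given a graph and a degree-4 solution of local dimension $d$ with error $\eta$, distinguishes between*
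$$\mathrm{OPT}\ge\mathrm{SDP}-\eta\qquad\text{and}\qquad \mathrm{OPT}\le\Big(\alpha_{\rm GW}+\frac{C\log^5d}{d^2}\Big)\cdot\mathrm{SDP}.$$
*In particular, solutions of the second kind exist.*

Three questions remain open here. We do not decide whether triangle inequalities alone allow an inverse-polynomial gain. We do not show that $1/d$ is optimal in Theorem 1.1. Finally, Theorem 1.3 allows an arbitrarily small error $\eta$, but not $\eta=0$.

### 1.1 Technical overview

**1. A fourth-order signal.** Consider the probability that an edge is cut as a function of the two rounding thresholds. Evaluate its fourth derivative on the Boolean variables of the edge. The pseudo-expectation of the result is a positive constant on every edge where hyperplane rounding is nearly tight. Low dimension lets us approximate all the variables from a vector $X$ of linear forms with $|X|^2=O(d)$. Degree 4 is enough to show that the signal survives this approximation (Section 2).

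**2. From the signal to a rounding.** For Theorem 1.1 we draw a Gaussian $g$ and reweight $\tilde{\mathbb E}$ slightly by $\langle g,X\rangle^2$. We then draw a second Gaussian from the reweighted moments and round the sum. Reweighting by Gaussian linear forms goes back to Barak, Kelner and Steurer [BKS14].

For Theorem 1.2 we shift each threshold according to a smoothed vote of the neighbors. This soft form of local improvement is due to [BGH+26]. The new ingredient is a polynomial lower bound on the variance of the vote in terms of the dimension (Section 3).

**3. Hardness.** We modify the reduction of [KKMO07]. Each long-code word carries a partition of its coordinates into $d$ cells, and the noise flips a union of cells. This keeps the neighbors of a word near a $d$-dimensional space. To bound the optimum to within $\tilde O(1/d^2)$, we compare each cut with a nearby halfspace, as [BGH+26] also do, and apply Eldan's robust form of Borell's inequality [Eld15] (Section 4).

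## 2 Key Analytic Theorem

Fix a degree-4 solution whose vectors span $\mathbb R^m$. For a linear form $q=\sum_ic_ix_i$, let $v(q)=\sum_ic_iv_i$ and $\|q\|=(\tilde{\mathbb E}q^2)^{1/2}=|v(q)|$. Positivity gives
$$|\tilde{\mathbb E}\,pp'|\le(\tilde{\mathbb E}p^2)^{1/2}(\tilde{\mathbb E}p'^2)^{1/2}\qquad(\deg p,\deg p'\le2).\tag{1}$$
Since $x_a^2=1$, it follows that for linear forms $q,q'$,
$$|\tilde{\mathbb E}[x_ax_b\,qq']|\le\|q\|\,\|q'\|.\tag{2}$$

Call an edge $(i,j)$ *critical* if $\rho=\langle v_i,v_j\rangle\in[-0.8,-0.5]$. For such an edge, index the coordinates of $\mathbb R^2$ by $i$ and $j$, and let $S_\rho=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}\succeq I/5$. For $t\in\mathbb R^2$ and a positive definite $S$, define
$$\Psi(t;S)=\mathbb E_{G\sim\mathcal N(0,S)}\big[\operatorname{sgn}(t_i+G_i)\operatorname{sgn}(t_j+G_j)\big].$$
We use four standard facts. The derivatives $\partial_a$ are taken in $t$.

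- Sheppard's formula gives $\Psi(0;\beta S_\rho)=\frac2\pi\arcsin\rho$ for every $\beta>0$.
- The heat equation gives $\frac{d}{ds}\Psi(t;S+s\Delta)=\frac12\sum_{a,b}\Delta_{ab}\,\partial_a\partial_b\Psi(t;S+s\Delta)$.
- If $S\succeq I/10$, then $\Psi$ is the convolution of a bounded function with $\mathcal N(0,I/10)$. Its derivatives of order at most $4$ are therefore bounded by an absolute constant.
- Covariances add under convolution, so
$$D_{abkl}:=\partial_a\partial_b\partial_k\partial_l\Psi(0;2S_\rho)=\mathbb E_{t\sim\mathcal N(0,S_\rho)}\,\partial_a\partial_b\partial_k\partial_l\Psi(t;S_\rho).\tag{3}$$

In Sections 2 and 3, $K\ge1$ denotes one sufficiently large absolute constant.

**Theorem 2.1 (Fourth-order signal).** *Let $(i,j)$ be critical. Let $\tilde x_i,\tilde x_j$ be linear forms of norm at most $1$, and put $\varepsilon_k=\|x_k-\tilde x_k\|$. Then for $a\in\{i,j\}$,*
$$\Gamma_a:=\sum_{b,k,l\in\{i,j\}}D_{abkl}\,\tilde{\mathbb E}[x_ax_b\tilde x_k\tilde x_l]\ \le\ -\frac16+K(\varepsilon_i+\varepsilon_j).$$

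*Proof.* Write $\tilde x_k\tilde x_l-x_kx_l=(\tilde x_k-x_k)\tilde x_l+x_k(\tilde x_l-x_l)$. By (2), replacing $\tilde x$ by $x$ changes each pseudo-moment by at most $\varepsilon_k+\varepsilon_l$. The entries of $D$ are bounded, so it suffices to treat the case $\tilde x=x$.

Fix $x\in\{\pm1\}^2$. By Sheppard's formula,
$$\Psi(0;2S_\rho+s\,xx^{\top})=\frac2\pi\arcsin\Big(\rho+(x_ix_j-\rho)\frac{s}{2+s}\Big).$$
Differentiate twice at $s=0$, using the heat equation on the left. This gives
$$\sum_{a,b,k,l}D_{abkl}\,x_ax_bx_kx_l=\frac2\pi\left[\frac{\rho\,(x_ix_j-\rho)^2}{(1-\rho^2)^{3/2}}-\frac{2(x_ix_j-\rho)}{(1-\rho^2)^{1/2}}\right].$$
We have $\tilde{\mathbb E}(x_ix_j-\rho)=0$ and $\tilde{\mathbb E}(x_ix_j-\rho)^2=1-\rho^2$. Hence
$$\Gamma_i+\Gamma_j=\frac2\pi\cdot\frac{\rho}{\sqrt{1-\rho^2}}\le-\frac13.$$
Both $D$ and the even pseudo-moments of $(x_i,x_j)$ are unchanged when $i$ and $j$ are swapped. Thus $\Gamma_i=\Gamma_j\le-1/6$. ∎

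### 2.1 Approximating the variables in low dimension

The forms $\tilde x_i$ come from ridge regression.

**Lemma 2.2.** *Let $\mu$ be a distribution on $V$ with $\mathbb E_{i\sim\mu}\operatorname{dist}(v_i,L)^2\le\eta$, where $\dim L\le d$. For $\delta>0$, define*
$$C_\mu=\mathbb E_{i\sim\mu}[v_iv_i^\top],\qquad X=(C_\mu+\delta I)^{-1}\,\mathbb E_{i\sim\mu}[x_iv_i],\qquad\tilde x_i=\langle X,v_i\rangle.$$
*The vector $X$ of $m$ linear forms has the following properties.*

*(a) On the cube, $\frac1{4\delta}-|X|^2$ is a sum of squares of linear forms. Consequently $\tilde{\mathbb E}|X|^2\le(4\delta)^{-1}$ and $\tilde{\mathbb E}|X|^4\le(4\delta)^{-2}$.*

*(b) $\|\langle X,u\rangle\|\le|u|$ for every $u\in\mathbb R^m$.*

*(c) $\mathbb E_{i\sim\mu}\|x_i-\tilde x_i\|^2\le d\delta/4+\eta$.*

*Proof.* (a) View $x\mapsto X$ as a linear map $P:L^2(\mu)\to\mathbb R^m$. Then $PP^*=C_\mu(C_\mu+\delta I)^{-2}\preceq I/(4\delta)$. So the quadratic form $\frac1{4\delta}\mathbb E_\mu x_i^2-|X|^2$ is positive semidefinite, and $\mathbb E_\mu x_i^2=1$ on the cube. Multiplying by $\frac1{4\delta}+|X|^2$ gives a sum of squares of polynomials of degree at most $2$. This proves the fourth-moment bound.

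(b) We have $v(\langle X,u\rangle)=C_\mu(C_\mu+\delta I)^{-1}u$, and this matrix is a contraction.

(c) The same formula gives $v(x_i-\tilde x_i)=\delta(C_\mu+\delta I)^{-1}v_i$. If $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $C_\mu$, then
$$\mathbb E_\mu\|x_i-\tilde x_i\|^2=\sum_k\frac{\lambda_k\delta^2}{(\lambda_k+\delta)^2}\le\frac{d\delta}4+\sum_{k>d}\lambda_k.$$
The last sum is the least mean squared distance to a subspace of dimension at most $d$, so it is at most $\eta$. ∎

## 3 Improved Algorithms

### 3.1 The rounding schemes

Set $\lambda=1/(10K)$, and choose $\eta_0>0$ so that $4K\sqrt{2\eta_0}\le1/90$. For an edge $(i,j)$ and $g\in\mathbb R^m$, write $t(g)=(\langle g,v_i\rangle,\langle g,v_j\rangle)$.

**Algorithm 1 (reweighted rounding).**

1. Form $X$ as in Lemma 2.2, with $\mu=\pi$ and $\delta=4\eta_0/d$.
2. Draw $g\sim\mathcal N(0,I_m)$, and let $p_g=1+4\lambda\delta\,(\langle g,X\rangle^2-|X|^2)$.
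3. Draw $y\sim\mathcal N(0,M(g))$, where $M(g)_{ij}=\tilde{\mathbb E}[x_ix_jp_g]$.
4. Give vertex $i$ the sign $\chi_i=\operatorname{sgn}(\langle g,v_i\rangle+y_i)$.

By Lemma 2.2(a), the polynomial $p_g-(1-\lambda)=\lambda(1-4\delta|X|^2)+4\lambda\delta\langle g,X\rangle^2$ is a sum of squares of linear forms. Therefore
$$M(g)\succeq(1-\lambda)\,(\langle v_i,v_j\rangle)_{i,j}\succeq0,\tag{4}$$
and Step 3 is well defined.

**Algorithm 2 (soft local improvement).**

1. Draw independent $g,g'\sim\mathcal N(0,I_m)$.
2. For each $i$, compute the vote
$$\psi_i(g)=\mathbb E_{j\sim\pi_i}\big[\mathbf 1[(i,j)\text{ critical}]\;\partial_i\Psi\big(t(g);S_{\langle v_i,v_j\rangle}\big)\big].$$
3. Give vertex $i$ the sign $\chi_i=\operatorname{sgn}(\langle g+g',v_i\rangle-\lambda\psi_i(g))$.

Algorithm 2 uses only the vectors. The fourth moments enter only in its analysis.

Let $W^*$ be the weight of the critical edges. Define the *gain* of a scheme as the expected weight of critical edges that it cuts, minus the same quantity for hyperplane rounding. Explicitly,
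$$\text{gain}=\tfrac12\,\mathbb E_{(i,j)\sim E}\Big[\mathbf 1[(i,j)\text{ critical}]\Big(\tfrac2\pi\arcsin\langle v_i,v_j\rangle-\mathbb E\chi_i\chi_j\Big)\Big].$$

### 3.2 Expected gain from reweighting

**Lemma 3.1.** *If the solution has dimension $d$ with error $\eta_0$ and $W^*\ge1/3$, then Algorithm 1 has gain $\Omega(1/d)$.*

*Proof.* Fix a critical edge $(i,j)$. The corresponding $2\times2$ block of $M(g)$ is $S_\rho+\Delta(g)$, where
$$\Delta_{ab}(g)=4\lambda\delta\,(g^\top B^{ab}g-\operatorname{tr}B^{ab}),\qquad B^{ab}=\tilde{\mathbb E}[x_ax_bXX^\top].$$
By (4), the segment from $S_\rho$ to $S_\rho+\Delta(g)$ lies in $\{S\succeq I/10\}$. Taylor's theorem and the heat equation give
$$\mathbb E[\chi_i\chi_j\mid g]=\Psi(t(g);S_\rho)+\frac12\sum_{a,b}\Delta_{ab}(g)\,\partial_a\partial_b\Psi(t(g);S_\rho)+O(\|\Delta(g)\|_F^2).$$
We average the three terms over $g$. The first becomes $\Psi(0;2S_\rho)=\frac2\pi\arcsin\rho$.

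**The linear term.** Gaussian integration by parts gives
$$\mathbb E[(g^\top Bg-\operatorname{tr}B)F(g)]=\langle B,\mathbb E\nabla^2F\rangle.$$
For $F(g)=\partial_a\partial_b\Psi(t(g);S_\rho)$, equation (3) gives $\mathbb E\nabla^2F=\sum_{k,l}D_{abkl}\,v_kv_l^\top$. Also $v_k^\top B^{ab}v_l=\tilde{\mathbb E}[x_ax_b\tilde x_k\tilde x_l]$. So the linear term has mean $2\lambda\delta(\Gamma_i+\Gamma_j)$.

**The remainder.** For a unit vector $u$, inequality (2) and Lemma 2.2(b) give $|\tilde{\mathbb E}[x_ax_bX_n\langle X,u\rangle]|\le\|X_n\|$. Thus row $n$ of $B^{ab}$ has length at most $\|X_n\|$, and
$$\|B^{ab}\|_F^2\le\tilde{\mathbb E}|X|^2\le\frac1{4\delta}.$$
It follows that $\mathbb E\Delta_{ab}^2=2(4\lambda\delta)^2\|B^{ab}\|_F^2\le8\lambda^2\delta$.

**Summing over edges.** By Theorem 2.1,
$$\mathbb E\chi_i\chi_j\le\frac2\pi\arcsin\rho+2\lambda\delta\Big(-\frac13+2K(\varepsilon_i+\varepsilon_j)\Big)+K\lambda^2\delta.$$
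Lemma 2.2(c) gives $\mathbb E_\pi\varepsilon_i\le\sqrt{2\eta_0}$. So twice the gain is at least
$$2\lambda\delta\Big(\frac{W^*}3-4K\sqrt{2\eta_0}\Big)-K\lambda^2\delta\ \ge\ \frac{\lambda\delta}5-\frac{\lambda\delta}{10}=\Omega(1/d).\qquad∎$$

### 3.3 Expected local gain

**Lemma 3.2.** *If the solution has local dimension $d$ with error $\eta_0$ and $W^*\ge1/3$, then Algorithm 2 has gain $\Omega(1/d^2)$.*

*Proof.* **From the votes to the gain.** On a critical edge, Taylor's theorem in $t$ gives
$$\mathbb E[\chi_i\chi_j\mid g]\le\Psi-\lambda(\psi_i\,\partial_i\Psi+\psi_j\,\partial_j\Psi)+K\lambda^2(\psi_i^2+\psi_j^2),$$
where $\Psi$ and its derivatives are evaluated at $(t(g);S_\rho)$. Take the weighted sum over critical edges. By the definition of $\psi_i$, the linear terms add up to $-2\lambda\,\mathbb E_\pi\psi_i^2$. The quadratic terms add up to at most $2K\lambda^2\,\mathbb E_\pi\psi_i^2$. Hence
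$$\text{gain}\ge\frac\lambda2\,\mathbb E_{i\sim\pi}\mathbb E_g\,\psi_i(g)^2.$$

Let $T_i=\mathbb E_g\nabla^3\psi_i$. The degree-3 Hermite component of $\psi_i$ has squared norm $\|T_i\|_F^2/6$. So it suffices to prove $\mathbb E_\pi\|T_i\|_F=\Omega(1/d)$. By (3),
$$T_i=\mathbb E_{j\sim\pi_i}\Big[\mathbf 1[(i,j)\text{ critical}]\sum_{b,k,l\in\{i,j\}}D_{ibkl}\;v_b\otimes v_k\otimes v_l\Big].$$

**A test tensor.** Fix $i$ and put $\eta_i=\mathbb E_{j\sim\pi_i}\operatorname{dist}(v_j,L_i)^2$. Let $\mu$ be the equal mixture of $\pi_i$ and the point mass at $i$. Apply Lemma 2.2 to $\mu$, with the subspace $L_i+\mathbb Rv_i$ and $\delta=2\eta_0/(d+1)$. The resulting errors satisfy $\mathbb E_{k\sim\mu}\varepsilon_k^2\le(\eta_0+\eta_i)/2$.

Define a trilinear form on $\mathbb R^m$ by
$$B(v(q),u,u')=\tilde{\mathbb E}\big[x_i\,q\,\langle X,u\rangle\langle X,u'\rangle\big].$$
Inequality (1) gives $|\tilde{\mathbb E}[(x_iq)(X_nX_{n'})]|\le|v(q)|\,(\tilde{\mathbb E}X_n^2X_{n'}^2)^{1/2}$. This shows that $B$ is well defined and that
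$$\|B\|_F^2\le\sum_{n,n'}\tilde{\mathbb E}X_n^2X_{n'}^2=\tilde{\mathbb E}|X|^4\le(4\delta)^{-2}.$$

**Applying the key theorem.** Let $w_i^*$ be the $\pi_i$-probability that $(i,j)$ is critical. By Theorem 2.1,
$$\langle T_i,B\rangle=\mathbb E_{j\sim\pi_i}\big[\mathbf 1[(i,j)\text{ critical}]\,\Gamma_i\big]\le-\frac{w_i^*}6+2K\sqrt{\frac{\eta_0+\eta_i}2}.$$
Now use $\|T_i\|_F\ge4\delta\,|\langle T_i,B\rangle|$ and average over $i\sim\pi$. Since $\mathbb E_\pi\eta_i\le\eta_0$,
$$\mathbb E_\pi\|T_i\|_F\ge4\delta\Big(\frac{W^*}6-2K\sqrt{\eta_0}\Big)\ge\frac\delta5=\Omega(1/d).\qquad∎$$

### 3.4 From the gain to Theorems 1.1 and 1.2

Let $\gamma\le1/6$ be the lower bound on the gain in Lemma 3.1 or Lemma 3.2. Output the best of three cuts: a uniformly random cut, a random hyperplane cut, and the cut from the corresponding algorithm.

If $\mathrm{SDP}\le1/2$, the uniformly random cut has expected value at least $\mathrm{SDP}$. So assume $\mathrm{SDP}>1/2$, and let $\beta$ be the contribution of the non-critical edges to $\mathrm{SDP}$.

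**Case 1: $\beta\ge\gamma/2$.** On non-critical edges, hyperplane rounding has ratio at least $\alpha_{\rm GW}+\kappa$ for an absolute constant $\kappa>0$. Its expected value is thus at least $\alpha_{\rm GW}\mathrm{SDP}+\kappa\gamma/2$.

**Case 2: $\beta<\gamma/2$.** Then $W^*\ge\mathrm{SDP}-\beta\ge1/3$, so the lemma applies. The critical edges alone contribute at least $\alpha_{\rm GW}(\mathrm{SDP}-\beta)+\gamma\ge\alpha_{\rm GW}\mathrm{SDP}+\gamma/2$.

Since $\mathrm{SDP}\le1$, both cases give the ratio $\alpha_{\rm GW}+\Omega(\gamma)$. ∎

## 4 Upper Bound on the Gain

This section proves Theorem 1.3. Here $c$ and $C$ are absolute constants that may change from line to line.

Choose $p$ so that $pd$ is an integer and $\tau=1-2p$ is within $1/d$ of $|\rho^*|$. Put $\sigma=\sqrt{1-\tau^2}$. For $I\subseteq[d]$ of size $pd$, define a unit vector $u_I\in\mathbf 1^\perp\subset\mathbb R^d$ by
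$$u_I(a)=\frac{(-1)^{\mathbf 1[a\in I]}-\tau}{\sigma\sqrt d}.$$

For independent uniform $I,I'$, we have
$$\langle u_I,u_{I'}\rangle=\frac{|I\cap I'|-p^2d}{p(1-p)d}.$$
The hypergeometric variable $|I\cap I'|$ has second and third central moments $O(d)$, and fourth central moment $O(d^2)$. Since $|\langle u_I,u_{I'}\rangle|\le1$, the moments $q_n=\mathbb E\langle u_I,u_{I'}\rangle^n$ satisfy
$$q_1=0,\qquad q_2\le C/d,\qquad |q_n|\le C/d^2\quad(n\ge3).\tag{5}$$

### 4.1 A Gaussian inequality

Fix $N\ge1$. Consider the standard Gaussian space of pairs $(S,H)$ with $S\in\mathbb R^N$ and $H\in\mathbb R^{2N}\otimes\mathbf 1^\perp$. For each $I$, the vector $Hu_I$ is standard Gaussian in $\mathbb R^{2N}$. Sample two correlated points as follows.

1. Draw independent $S,U,Z\sim\mathcal N(0,I_N)$. Set $S'=-\tau S-\sigma U$ and $U'=-\sigma S+\tau U$.
2. Draw independent uniform sets $I,I'$.
3. Independently draw $H$ conditioned on $Hu_I=(U,Z)$, and $H'$ conditioned on $H'u_{I'}=(U',Z)$.

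The map $(S,U)\mapsto(S',U')$ is an orthogonal involution. So the two points are standard Gaussian and exchangeable.

**Proposition 4.1.** *For every $N$ and every measurable $f$ with values in $[-1,1]$,*
$$-\mathbb E[f(S,H)f(S',H')]\le\frac2\pi\arcsin\tau+\frac{C\log^5d}{d^2}.$$

We need the following case of Eldan's theorem.

**Theorem 4.2 ([Eld15]).** *Let $\tau\in[0.6,0.8]$, and let $G,G'$ be $\tau$-correlated standard Gaussians in any dimension. Suppose that $\Pr[G\in\mathcal A]=1/2$ and $\epsilon=\frac1{2\pi}-|\mathbb E[G\mathbf 1_{\mathcal A}(G)]|^2>0$. Then*
$$\Pr[G\in\mathcal A,\ G'\in\mathcal A]\le\frac14+\frac{\arcsin\tau}{2\pi}-\frac{c\,\epsilon}{|\log\epsilon|}.$$

*Proof of Proposition 4.1.* **The comparison halfspace.** Let $f_0(S)=\mathbb E_Hf(S,H)$ and $b=\mathbb E[f_0(S)S]$. Choose a unit vector $a$ with $b=|b|a$. Put
$$s=\langle a,S\rangle,\qquad h(S)=\operatorname{sgn}s,\qquad e=h-f,\qquad e_0=h-f_0.$$
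Since $es\ge0$, we have $|e_0|=\mathbb E_H|e|$. Define $r\in[0,1)$ by
$$r^2=\mathbb E|e_0s|=\sqrt{2/\pi}-|b|.$$
If $r=0$, then $f=h$ almost everywhere, and Sheppard's formula finishes the proof. Otherwise let $\ell=1+\log(1/r)$. Splitting according to whether $|s|\le r$ gives
$$\mathbb E|e_0|\le3r,\qquad\mathbb E\big[|e_0|(|s|+r)\big]\le4r^2.\tag{6}$$
Given $S'$, the variable $s$ is Gaussian with variance $\sigma^2$. Its conditional density is therefore bounded, and
$$\mathbb E\big[(|s|+r)^{-1}\mid S'\big]\le C\ell.\tag{7}$$

**Averaging over $I$.** For a function $\phi$ of $H$, define $(A\phi)(\xi)=\mathbb E_I\,\mathbb E[\phi(H)\mid Hu_I=\xi]$. The adjoint is $(A^*\psi)(H)=\mathbb E_I\,\psi(Hu_I)$. If $\psi$ has pure Hermite degree $n$, then so does $A^*\psi$, and
$$\|A^*\psi\|_2^2=q_n\|\psi\|_2^2.\tag{8}$$

Let $F(S,\cdot)=A\big(f(S,\cdot)-f_0(S)\big)=-A\big(e(S,\cdot)-e_0(S)\big)$. From (5), (8) and $|e|\le2$,
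$$\|F(S,\cdot)\|_2^2\le C|e_0(S)|/d.\tag{9}$$
Write $F=F(S,(U,Z))$ and $F'=F(S',(U',Z))$. Conditioning on $(S,U,Z)$ and using exchangeability gives
$$\begin{aligned}-\mathbb E[f(S,H)f(S',H')]={}&-\mathbb E[f_0(S)f_0(S')]-2\,\mathbb E[F\,h(S')]\\&+2\,\mathbb E[F\,e_0(S')]-\mathbb E[FF'].\end{aligned}\tag{10}$$
We bound the four terms in order.

**First term.** The even part of $f_0$ contributes a nonpositive amount. So this term is at most the noise stability at correlation $\tau$ of the odd part $f_{\rm odd}$ of $f_0$.

Add one Gaussian coordinate $z$. Let $\mathcal A=\{(S,z):|z|\le\theta(S)\}$, with $\theta$ chosen so that $\mathbb E_z[2\cdot\mathbf 1_{\mathcal A}-1]=f_{\rm odd}$. This set has measure $1/2$ and first moment $(b/2,0)$. Its parameter in Theorem 4.2 is therefore $\epsilon=(2/\pi-|b|^2)/4\ge cr^2$. Averaging over $z$ cannot increase noise stability, so
$$-\mathbb E[f_0(S)f_0(S')]\le\frac2\pi\arcsin\tau-\frac{cr^2}{\ell}.$$

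**Second term.** Fix $S$. Then $-h(S')$ is the function $\psi=\operatorname{sgn}(\tau s+\sigma\langle a,U\rangle)$ of $(U,Z)$, and
$$\mathbb E[F\,h(S')\mid S]=\big\langle e(S,\cdot),\,A^*(\psi-\mathbb E\psi)\big\rangle.$$
Split $\psi$ by Hermite degree.

- The degree-1 part is annihilated by $A^*$, because $q_1=0$.
- The degree-2 coefficient vanishes at $s=0$ and is Lipschitz in $s$. By (8) and hypercontractivity, the image of this part has $L^4$ norm at most $C|s|/\sqrt d$.
- The image of the higher-degree part has $L^2$ norm at most $C/d$.

Hölder's inequality now gives
$$|\mathbb E[F\,h(S')]|\le\frac C{\sqrt d}\,\mathbb E\big[|e_0|^{3/4}|s|\big]+\frac Cd\,\mathbb E|e_0|^{1/2}.$$
The first expectation is at most $(\mathbb E|e_0s|)^{3/4}(\mathbb E|s|)^{1/4}\le r^{3/2}$. By Cauchy–Schwarz, (6) and (7), the second is at most $Cr\sqrt\ell$.

**Third term.** By (9), two applications of Cauchy–Schwarz, and then (6) and (7),
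$$\begin{aligned}|\mathbb E[F\,e_0(S')]|&\le\frac C{\sqrt d}\,\mathbb E\Big[|e_0(S)|^{1/2}\;\mathbb E\big[|e_0(S')|\,\big|\,S\big]^{1/2}\Big]\\&\le\frac C{\sqrt d}\Big(\mathbb E\big[|e_0(S)|(|s|+r)\big]\Big)^{1/2}\Big(\mathbb E\frac{|e_0(S')|}{|s|+r}\Big)^{1/2}\\&\le Cr^{3/2}\sqrt{\ell/d}.\end{aligned}$$

**Fourth term.** By (9) and (6), $|\mathbb E[FF']|\le\mathbb EF^2\le Cr/d$.

**Combining the terms.** The right side of (10) exceeds $\frac2\pi\arcsin\tau$ by at most
$$-\frac{cr^2}\ell+Cr^{3/2}\sqrt{\frac\ell d}+\frac{Cr\sqrt\ell}d.$$
If $r\le d^{-2}$, this is at most $C/d^2$. Otherwise $\ell\le3\log d$, and Young's inequality bounds the two positive terms together by $cr^2/\ell+C\ell^5/d^2$. ∎

### 4.2 Proof of Theorem 1.3

Fix $\varepsilon>0$ much smaller than both $\eta$ and $d^{-2}$. Let $\gamma>0$ be sufficiently small in terms of $d$ and $\varepsilon$. The UGC provides an alphabet $[N]$ for which it is NP-hard to distinguish bipartite unique games of value at least $1-\varepsilon$ from those of value at most $\gamma$.

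Throughout, $z$ is a random left vertex, and $y,y'$ are independent random neighbors of $z$. We identify the labels of $y$ and $y'$ with those of $z$ through the two constraints.

**The graph.** Let $\Omega=[d]\times\{\pm1\}$. The vertices are the pairs $(y,\omega)$, where $y$ is a right vertex and $\omega\in\Omega^N$. We write $\omega_k=(a_k,s_k)$ and call $a_k$ the *cell* and $s_k$ the *sign* of coordinate $k$. An edge is sampled as follows.

1. Draw $z,y,y'$, and independent uniform sets $I,I'\subseteq[d]$ of size $pd$.
2. Draw $\omega\in\Omega^N$ uniformly, and let $b_k=\mathbf 1[a_k\in I]$.
3. Set $s_k'=-(-1)^{b_k}s_k$. Draw $a_k'$ uniformly from $I'$ if $b_k=1$, and uniformly from $[d]\setminus I'$ otherwise.
4. Independently, with probability $\varepsilon$, replace each symbol of $\omega$ and of $\omega'$ by a uniform symbol.
5. Join $(y,\omega)$ to $(y',\omega')$.

This distribution is symmetric in the two endpoints. By duplicating right vertices we may assume $\Pr[y=y']\le\varepsilon$. Deleting loops then changes each quantity below by $O(\varepsilon)$.

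**The degree-4 solution.** Solve the level-4 sum-of-squares relaxation for maximizing the probability that the labels of $y$ and $y'$ agree. Its solution is a normalized linear functional on sums of functions of four labels, and it is nonnegative on squares of sums of functions of two labels. In the YES case the optimum is at least $1-2\varepsilon$. So we may answer NO unless we find a solution of value $\nu\ge1-3\varepsilon$.

Let $e_{y,k}$ be the vector of the event that $y$ has label $k$. For fixed $y$, these vectors are orthogonal and their squared lengths sum to $1$. Also $\nu=\mathbb E\sum_k\langle e_{y,k},e_{y',k}\rangle$.

Let $x_{(y,\omega)}$ be the sign of $\omega$ at the label of $y$. This is a function of one label, so it yields a degree-4 solution for Max-Cut. Its vectors are $v_{(y,\omega)}=\sum_ks_ke_{y,k}$, and its value is
$$\mathrm{SDP}=\frac{1+(1-\varepsilon)^2\tau\nu}2=\frac{1+\tau}2-O(\varepsilon).$$
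In the YES case, the same computation for a good labeling gives $\mathrm{OPT}\ge\frac{1+\tau}2-O(\varepsilon)\ge\mathrm{SDP}-\eta$.

**Local dimension.** Let $L_{(y,\omega)}$ be the span of the $d$ vectors $\sum_{k:a_k=a}s_ke_{y,k}$, for $a\in[d]$. Consider a random edge, with its symbols as they are after Step 4. Put $t_k=-(-1)^{\mathbf 1[a_k\in I]}s_k$. Then $\sum_kt_ke_{y,k}\in L_{(y,\omega)}$.

We have $t_k=s_k'$ except with probability $2\varepsilon$, and the $s_k'$ are independent uniform signs. Hence
$$\mathbb E\Big|\sum_k(s_k'-t_k)e_{y,k}\Big|^2\le8\varepsilon,\qquad\mathbb E\Big|\sum_ks_k'(e_{y',k}-e_{y,k})\Big|^2=2(1-\nu)\le6\varepsilon.$$
So the solution has local dimension $d$ with error $O(\varepsilon)\le\eta$.

**Soundness.** Suppose the game has value at most $\gamma$, and fix a cut $\chi$. Let $g_z=\mathbb E_y\,T_{1-\varepsilon}\chi(y,\cdot)$, where $T_{1-\varepsilon}$ is the resampling operator of Step 4. The value of the cut is
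$$\tfrac12-\tfrac12\,\mathbb E[g_z(\omega)g_z(\omega')],$$
where $\omega,\omega'$ are taken before Step 4.

Expand $g_z$ as a multilinear polynomial $P_z$ in an orthonormal basis of the mean-zero functions on $\Omega$. We use the invariance principle of [MOO10] in the following form. There is $\zeta=\zeta(d,\varepsilon)>0$ such that, if all influences of $g_z$ are at most $\zeta$, then $P_z$ evaluated at independent standard Gaussians is within $\varepsilon$ in $L^2$ of its truncation to $[-1,1]$.

This influence condition fails for at most an $\varepsilon$ fraction of the vertices $z$, by the decoding argument of [KKMO07]. Indeed, suppose $g_z$ has a coordinate of influence above $\zeta$. By convexity, that coordinate has influence at least $\zeta/2$ in $T_{1-\varepsilon}\chi(y,\cdot)$ for at least a $\zeta/2$ fraction of the neighbors $y$. Each $y$ has at most $2/(\varepsilon\zeta)$ such coordinates. If an $\varepsilon$ fraction of the $z$ failed, choosing labels from these lists would satisfy an $\varepsilon^2\zeta^2/4$ fraction of the constraints in expectation. We take $\gamma$ smaller than this.

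It remains to identify the Gaussian model. For a uniform symbol $(a,s)$, let $\mathbf e_a\in\mathbb R^d$ be the standard basis vector. Consider
$$s,\qquad s\sqrt d\,(\mathbf e_a-\mathbf 1/d),\qquad\sqrt d\,(\mathbf e_a-\mathbf 1/d).$$
In orthonormal coordinates of $\mathbf 1^\perp$, these form an orthonormal basis of the mean-zero functions on $\Omega$. The first corresponds to a coordinate of $S$, and the other two correspond to two rows of $H$.

Fix $I$ and $I'$. Put $b=\mathbf 1[a\in I]$ and $\beta=((-1)^b-\tau)/\sigma$. The inner products of the two rows with $u_I$ are $s\beta$ and $\beta$. So $(s,s\beta,\beta)$ corresponds to a coordinate of $(S,U,Z)$.

The symbols $\omega_k$ and $\omega_k'$ are independent given $(s,b)$. Conditional expectation given $(s,b)$ is the orthogonal projection onto the span of $1,s,s\beta,\beta$. Finally, Step 3 gives
$$s'=-\tau s-\sigma\,s\beta,\qquad s'\beta=-\sigma s+\tau\,s\beta.$$
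These are the relations of Section 4.1. The discrete and Gaussian pairs therefore have the same covariances, and multilinearity gives
$$\mathbb E[g_z(\omega)g_z(\omega')]=\mathbb E[P_z(S,H)P_z(S',H')].$$

Applying Proposition 4.1 to the truncation of $P_z$ now yields
$$\mathrm{OPT}\le\frac12+\frac{\arcsin\tau}\pi+\frac{C\log^5d}{d^2}+O(\varepsilon).$$
The ratio defining $\alpha_{\rm GW}$ is smooth near its minimizer $\rho^*$, and $|-\tau-\rho^*|\le1/d$. Hence
$$\frac12+\frac{\arcsin\tau}\pi=\frac{\arccos(-\tau)}\pi\le\Big(\alpha_{\rm GW}+\frac C{d^2}\Big)\frac{1+\tau}2.$$
So in the NO case, $\mathrm{OPT}\le(\alpha_{\rm GW}+C\log^5d/d^2)\cdot\mathrm{SDP}$. An algorithm distinguishing the two cases of Theorem 1.3 would thus solve the unique games problem. ∎

## References

- [AZ05] A. Avidor and U. Zwick. Rounding two and three dimensional solutions of the SDP relaxation of MAX CUT. APPROX, 2005.
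- [BKS14] B. Barak, J. Kelner and D. Steurer. Rounding sum-of-squares relaxations. STOC, 2014.
- [BGH+26] R.-D. Buhai, S. Ghoshal, N. Huang, P. Kothari, E. Lee, K. Makarychev and Y. Makarychev. Optimal algorithms and hardness for Max-Cut in bounded degree graphs. arXiv:2610.27216, 2026.
- [CGL26] H.-C. Chang, S. Ghoshal and E. Lee. Max Cut with small-dimensional SDP solutions. arXiv:2604.13971, 2026.
- [Eld15] R. Eldan. A two-sided estimate for the Gaussian noise stability deficit. Inventiones Mathematicae 201, 2015.
- [FKL02] U. Feige, M. Karpinski and M. Langberg. Improved approximation of Max-Cut on graphs of bounded degree. Journal of Algorithms 43, 2002.
- [GW95] M. Goemans and D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. Journal of the ACM 42, 1995.
- [HK23] J.-T. Hsieh and P. Kothari. Approximating Max-Cut on bounded degree graphs: tighter analysis of the FKL algorithm. ICALP, 2023.
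- [Kho02] S. Khot. On the power of unique 2-prover 1-round games. STOC, 2002.
- [KKMO07] S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? SIAM Journal on Computing 37, 2007.
- [MOO10] E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. Annals of Mathematics 171, 2010.
- [Ope26] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, 2026.
- [OV20] F. M. de Oliveira Filho and F. Vallentin. On the integrality gap of the maximum-cut semidefinite programming relaxation in fixed dimension. Discrete Analysis, 2020. arXiv:1808.02346.
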